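\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\FF}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
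\newcommand{\cW}{\mathcal W}
\newcommand{\sX}{\mathsf X}
\newcommand{\sY}{\mathsf Y}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\sd}{\mathsf d}
\newcommand{\bX}{\mathbf X}
\newcommand{\bx}{\mathbf x}
\newcommand{\bB}{\mathbf B}
\newcommand{\rx}{\mathrm x}
\newcommand{\rz}{\mathrm z}
\newcommand{\mm}{\mathrm m}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}
\title{Horizon-free convergence rates for mean-field games:\\ dissipativity, memory and interactions through the controls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This work studies how fast Nash equilibria of $N$-player games in weak formulation approach their mean-field limit when the horizon is long. The games are path-dependent and non-monotone, with a dissipative drift, a common noise, and interactions through the joint law of states and controls. In the rate obtained by Possama\"i and Tangpi, both the required amount of dissipativity and the constant depend on the horizon. We show that the relevant parameter is instead the length $\tau$ of the memory of the coefficients. Dissipativity of order $\e^{C(1+\tau)}$ gives uniqueness and convergence on every horizon, and exponential growth in $\tau$ is needed for uniqueness. Under three further conditions, we prove that the convergence is uniform in time, at the optimal rate, for merely Lipschitz-continuous data. Counter-examples show that none of the three can be deleted, however strong the dissipativity. For data with Lipschitz-continuous derivatives, the error on the value per unit of time and the weak error on the states improve to the optimal order $1/N$, again uniformly in time.
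\end{abstract}

\setlength{\parindent}{0pt}
\tableofcontents

\section{Introduction}

The subject of this paper is the convergence problem, on long horizons, for mean-field games with interactions through the controls. Mean-field games were proposed by Lasry and Lions \cite{LL} and by Huang, Malham\'e, and Caines \cite{HMC} as limits of symmetric games with many players. The convergence problem asks whether, and how fast, Nash equilibria approach this limit.

\medskip
Much is known on a fixed horizon. Lacker \cite{La} and Lacker and Le Flem \cite{LLF} described the limit points of closed-loop equilibria. Cardaliaguet, Delarue, Lasry, and Lions \cite{CDLL} derived rates from a smooth solution of the master equation, and Cirant, Jackson, and Redaelli \cite{CJR} from direct estimates on semi-monotone Nash systems. Rates based on the maximum principle are due to Lauri\`ere and Tangpi \cite{LT}, Jackson and Tangpi \cite{JT}, Jackson and M\'esz\'aros \cite{JM}, and Bayraktar and Horikawa \cite{BH}. All these games have Markovian coefficients. For path-dependent games, Possama\"i and Tangpi \cite{PT} used the weak formulation of Carmona and Lacker \cite{CL}. They proved that if the drift is dissipative with constant $K\ge\delta$, then
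\begin{equation}\label{eq:PT}
|V^{i,N}-V|^2+\int_0^T\cW_2^2\big(\mathcal L(\hat\alpha^{i,N}_t),\mathcal L(\hat\alpha_t)\big)\dd t\le C\Big(\frac1N+\gamma_N\Big).
\end{equation}
Here $V^{i,N}$ and $V$ are the values, $\hat\alpha^{i,N}$ and $\hat\alpha$ the equilibria, and $\gamma_N$ is a mean-square sampling error. No monotonicity is needed, but $\delta$ and $C$ depend on $T$.

\medskip
Long horizons are more delicate, since players who observe each other have time to reward and punish. Cardaliaguet and Rainer \cite{CR} showed in this way that convergence can fail for ergodic games. The positive results we know of rely on monotonicity. Redaelli \cite{Re} proved uniform-in-time convergence for displacement monotone linear--quadratic Nash systems. Tangpi and Zhang \cite{TZ} obtained rates for open-loop equilibria of displacement monotone ergodic games; see also Cohen and Zitridis \cite{CZ}. Without monotonicity, Cecchin, Conforti, Durmus, and Eichinger \cite{CCDE} established turnpike estimates for the limiting Markovian game under weak interactions.

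\medskip
Our aim is to determine when $T$ can be removed from \eqref{eq:PT}. We suppose that the coefficients at time $t$ depend on the paths on $[t-\tau,t]$. Thus $\tau=T$ is the setting of \cite{PT}, and $\tau=0$ the Markovian one. We also allow for a common noise, which was left open in \cite{PT}. The results are as follows.
\begin{itemize}
\item[$(i)$] If $K\ge\e^{C(1+\tau)}$, the mean-field equilibrium exists and is unique, and \eqref{eq:PT} holds on every horizon (Theorem \ref{thm:threshold}). The two well-posedness hypotheses of \cite{PT} become conclusions. Uniqueness can fail for $K$ of order $2^\tau$.
\item[$(ii)$] Our main result, Theorem \ref{thm:uniform}, bounds the error on every unit time interval with a constant independent of $T$. It requires that the static game between the players be well posed, that the volatility be Markovian and invertible, and that the interaction through the controls be either regular or weak compared with $\tau^{-1/2}$. The rate is optimal.
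\item[$(iii)$] Each of these three conditions is needed. In particular, the uniform-in-time version of \eqref{eq:PT} is false in general, even for Markovian games and arbitrarily large $K$ (Proposition \ref{prop:sharp}).
\item[$(iv)$] For smoother data, $|V^{i,N}-V|\le C(1+T)/N$ (Theorem \ref{thm:weak}). This is optimal in both $N$ and $T$, whereas \eqref{eq:PT} gives at best $C_TN^{-1/2}$. Weak errors of order $1/N$ are known in Markovian models, see \cite{CDLL}, Arnese and Lacker \cite{AL}, Gao, Hu, and Wen \cite{GHW}, and, uniformly in time for uncontrolled particles, Delarue and Tse \cite{DTse}.
\end{itemize}

The difficulty in $(ii)$ is that dissipativity only damps the forward equation. A control is determined by the martingale part of the whole future reward, which is not discounted, so that errors can build up backward in time. We proceed in three steps.
\begin{itemize}
\item[$(i)$] We characterise equilibria by backward SDEs and compare them by synchronous coupling, as in \cite{PT}. Exponential weights, an idea of Pardoux and Tang \cite{PaT}, show that the value functions are Lipschitz-continuous uniformly in $N$ and $T$.
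\item[$(ii)$] We deduce that one player has little influence on the others, a principle familiar from \cite{CDLL,CJR}. This reduces the game to a control problem in an exogenous random environment.
\item[$(iii)$] We prove that the recent past of the optimal state is mixing in $\LL^p$, given the environment. This provides the missing backward damping. The proof starts from Wang's Harnack inequality \cite{Wa}; passing from hyperboundedness and positivity to a spectral gap is a classical idea, see Hino \cite{Hi}.
\end{itemize}

Two limitations should be stated. As in \cite{PT}, the constant $K$ has to be large. Moreover, our counter-example on the volatility uses a degenerate one, in a dimension which grows with $T$. We do not know whether uniformity in time holds for invertible path-dependent volatilities.

\medskip
Section \ref{sec:main} contains the setting and the statements. Section \ref{sec:exist} constructs the equilibria, and Section \ref{sec:limit} proves the limit theorems and treats the examples. The stability estimates used along the way are proved in Section \ref{sec:stab}.

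\medskip
{\footnotesize\textbf{Notations:} $\cC$ is the space of continuous paths from $[0,T]$ to $\R^m$, and $\|x\|_t\coloneqq\sup\{|x_s|:(t-\tau)^+\le s\le t\}$. Euclidean, Frobenius and Hilbert norms are written $|\cdot|$. We write $\cP_2$ for probability measures with a second moment, $\cW_p$ for Wasserstein distances, and $L^N$ for empirical measures. Given $q\in\{1,2\}$ and non-negative numbers $u_1,\dots,u_N$, we let $\langle u_j\rangle\coloneqq(N^{-1}\sum_ju_j^q)^{1/q}$. Time intervals are always intersected with $[0,T]$, and filtrations are completed.}

\section{Dissipative games in weak formulation: setting and main results}\label{sec:main}

\subsection{Probabilistic setting}

Let $(W^i)_{i\ge0}$ be independent $d$-dimensional Brownian motions on $(\Omega,\cF,\PP)$. The common noise $W^0$ generates $\FF^0$, and $(W^0,\dots,W^N)$ generates $\FF_N$. Actions belong to a compact metric space $(A,\bar d)$. We fix $a_o\in A$ and agree that all controls equal $a_o$ at time $T$. The data are $x_0\in\R^m$, $\sigma^0\in\R^{m\times d}$, and Borel maps
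\begin{gather*}
b^0:[0,T]\times\R^m\to\R^m,\qquad\sigma:[0,T]\times\cC\to\R^{m\times d},\qquad g:\cC\times\cP_2(\cC\times A)\to\R,\\
(b,f):[0,T]\times\cC\times\cP_2(\cC\times A)\times A\to\R^d\times\R,
\end{gather*}
where $g$ only involves the first marginal of the measure. The states solve
\begin{equation}\label{eq:ref}
\dd X^i_t=b^0_t(X^i_t)\dd t+\sigma_t(X^i)\dd W^i_t+\sigma^0\dd W^0_t,\qquad X^i_0=x_0.
\end{equation}
We set $h_t(x,\xi,z,a)\coloneqq b_t(x,\xi,a)\cdot z+f_t(x,\xi,a)$.

\subsection{The finite-player game}

A profile $\alpha$ is an $\FF_N$-predictable process with values in $A^N$. With $\bX\coloneqq(X^1,\dots,X^N)$ and $\xi^N_t\coloneqq L^N(\bX_{\cdot\wedge t},\alpha_t)$, let $\PP^\alpha$ be the Girsanov transform of $\PP$ under which $W^0$ and
\[
B^i\coloneqq W^i-\int_0^\cdot b_t(X^i,\xi^N_t,\alpha^i_t)\dd t,\qquad i\in\{1,\dots,N\},
\]
are independent Brownian motions. Player $i$ receives $\E^{\PP^\alpha}[\int_0^Tf_t(X^i,\xi^N_t,\alpha^i_t)\dd t+g(X^i,\xi^N_T)]$. A profile $\hat\alpha^N$ is a \emph{Nash equilibrium} if no player can increase this reward by a unilateral change, and we then denote the rewards by $V^{i,N}$. When $\sigma$ is invertible, $\FF_N$ is generated by $(W^0,\bX)$, and these are closed-loop equilibria.

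\medskip
For $\bx\in\cC^N$ and $z\in(\R^d)^{N\times N}$, let $\cO^N(t,\bx,z)$ be the set of pure Nash equilibria $a\in A^N$ of the static game with rewards
\begin{equation}\label{eq:static}
f_t\big(x^i,L^N(\bx,a),a^i\big)+\sum_{j=1}^Nb_t\big(x^j,L^N(\bx,a),a^j\big)\cdot z^{i,j},\qquad i\in\{1,\dots,N\}.
\end{equation}

\subsection{The mean-field game}

An \emph{environment} is a progressive $\cP_2(\cC\times A)$-valued process $\xi$ such that $\sup_t\int\sup_s|x_s|^2\xi_t(\dd x,\dd a)$ has moments of all orders. Write $(X,W)\coloneqq(X^1,W^1)$. Given an $\FF^0$-progressive environment $\xi$ and an $\FF_1$-predictable control $\alpha$, let $\PP^{\alpha,\xi}$ be the Girsanov transform under which $W^0$ and $B\coloneqq W-\int_0^\cdot b_t(X,\xi_t,\alpha_t)\dd t$ are independent Brownian motions.

\begin{definition}
A pair $(\hat\alpha,\hat\xi)$ is a mean-field equilibrium if $\hat\alpha$ maximises $\E^{\PP^{\alpha,\hat\xi}}[\int_0^Tf_t(X,\hat\xi_t,\alpha_t)\dd t+g(X,\hat\xi_T)]$ and, for every $t$, $\hat\xi_t$ is the law of $(X_{\cdot\wedge t},\hat\alpha_t)$ given $\cF^0_t$ under $\PP^{\hat\alpha,\hat\xi}$. The maximum is denoted by $V$.
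\end{definition}
Equilibria which agree $\dd t\otimes\dd\PP$--a.e.\ are identified.

\subsection{Main results}

\subsubsection{A threshold which does not depend on the horizon}

The following is in force throughout.

\begin{assumption}\label{ass:A}
There are $\ell\ge1$, $K\ge1$, $\tau\ge0$, $\kappa\in[0,1]$, $q\in\{1,2\}$, and a jointly Borel family $(\sd_t)_{t\in[0,T]}$ of pseudo-distances on $\cP_2(\cC\times A)$ such that

\smallskip
$(i)$ $b^0_t$ is Lipschitz-continuous uniformly in $t$, with an arbitrary constant, and
\[
(y-y')\cdot\big(b^0_t(y)-b^0_t(y')\big)\le-K|y-y'|^2.
\]
The quantities $|x_0|$, $|b^0_t(0)|$, $|\sigma^0|$, $|\sigma|$, $|b|$ and $\operatorname{diam}A$ are at most $\ell$, and $t\mapsto f_t(0,\delta_{(0,a_o)},a_o)$ is bounded;

\smallskip
$(ii)$ for all random pairs $(X,\alpha)$ and $(X',\alpha')$ with laws $\xi$ and $\xi'$,
\[
\sd_t(\xi,\xi')\le\E\big[\|X-X'\|_t^q\big]^{1/q}+\kappa\,\E\big[\bar d(\alpha,\alpha')^q\big]^{1/q};
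\]
$(iii)$ $h_t(x,\xi,z,\cdot)$ has a unique maximiser $\Lambda_t(x,\xi,z)$, which only involves the first marginal of $\xi$. The maps $\sigma_t$, $b_t$, $f_t$, $\Lambda_t$, and $g$ $($with $t=T)$ are $\ell$--Lipschitz-continuous for $\|x-x'\|_t+\sd_t(\xi,\xi')+\bar d(a,a')+|z-z'|$;

\smallskip
$(iv)$ every $a\in\cO^N(t,\bx,z)$ satisfies $\bar d\big(a^i,\Lambda_t(x^i,L^N(\bx,a),z^{i,i})\big)\le\frac\ell N\big(1+\|x^i\|_t+\sum_j|z^{i,j}|\big)$ for all $i$.
\end{assumption}

\paragraph{Comments on the assumption}
For $\tau=T$, $\kappa=1$, $q=2$, $\sigma^0=0$, and $\sd_t$ the distance $\cW_2$ between stopped laws, these are the structural hypotheses of the convergence theorem of \cite{PT}, read in the following way. That paper asks one function $b$ to be both bounded and strictly dissipative, which is impossible, while its examples have a drift $-Kx_t$ plus a bounded term. We therefore place the dissipative part $b^0$ in \eqref{eq:ref}. We also take $\sigma$ bounded and Lipschitz-continuous, and equal initial states, as its proofs do. Item $(iv)$ is its condition on the static game, in which $R_N=O(1/N)$.

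\medskip
The number $\kappa$ measures the interaction through the controls. In the absence of such an interaction, $\kappa=0$ and $(iv)$ is automatic. The pseudo-distance records what the coefficients see of the measure. It can be a joint Wasserstein distance, the sum of the distances between marginals which appears in the rate of \cite{PT}, or a distance between a few moments.

\medskip
We will show that at the mean-field equilibrium, $(X,\hat\alpha)$ is a function of $(W^0,B)$. Given a Nash equilibrium, we apply this function to $(W^0,B^i)$, and obtain copies $(\bar X^i,\bar\alpha^i)$ which are conditionally i.i.d.\ given $W^0$. With expectations under $\PP^{\hat\alpha^N}$, define
\begin{gather*}
\eps^N_t\coloneqq\sd_t\big(L^N(\bar\bX_{\cdot\wedge t},\bar\alpha_t),\hat\xi_t\big),\qquad\gamma_N\coloneqq\sup_{t\in[0,T]}\E\big[(\eps^N_t)^2\big],\\
\Err^{i,N}\coloneqq\frac{|V^{i,N}-V|^2}{(1+T)^2}+\sup_{t\in[0,T]}\E\bigg[\sup_{s\in[t,t+1]}|X^i_s-\bar X^i_s|^2+\int_{[t,t+1]}\bar d^2(\hat\alpha^{i,N}_s,\bar\alpha^i_s)\dd s\bigg].
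\end{gather*}
The sampling error $\gamma_N$ depends only on the mean-field equilibrium. The left-hand side of \eqref{eq:PT} is at most $(1+T)^2\Err^{i,N}$.

\begin{theorem}\label{thm:threshold}
There is $C_0$, depending only on $\ell$, such that if $K\ge\e^{C_0(1+\tau)}$, then for every $T$ the mean-field game has a unique equilibrium, and every Nash equilibrium satisfies
\[
\Err^{i,N}\le C_T\Big(\frac1N+\gamma_N\Big),\qquad1\le i\le N,
\]
where $C_T$ depends only on $\ell$, $\tau$ and $T$.
\end{theorem}

\subsubsection{Uniform-in-time convergence}

Let $\bar\tau\coloneqq1\vee\tau$, and define the reduced coefficients
\[
\hat b_t(x,\xi,z)\coloneqq\sigma_t(x)b_t\big(x,\xi,\Lambda_t(x,\xi,z)\big),\qquad\hat f_t(x,\xi,z)\coloneqq f_t\big(x,\xi,\Lambda_t(x,\xi,z)\big).
\]
The constant $c_0>0$ below depends only on $(\ell,\bar\tau)$, and is fixed in Section \ref{sec:close}.

\begin{assumption}\label{ass:U}
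$(i)$ $\cO^N(t,\bx,z)$ has exactly one element $a^N_t(\bx,z)$. This map is Borel and
\[
\bar d\big(a^{i,N}_t(\bx,z),a^{i,N}_t(\bx',z')\big)\le\ell\big(u_i+\langle u_j\rangle\big),\quad\text{where }u_j\coloneqq\|x^j-x'^j\|_t+|z^{j,\cdot}-z'^{j,\cdot}|;
\]
$(ii)$ $m=d$, $\sigma_t(x)$ depends only on $(t,x_t)$, and $\sigma\sigma^\top\ge\ell^{-2}\mathrm I$;

\smallskip
$(iii)$ either $(a)$ $\kappa^2\tau\le c_0$, or $(b)$ for all $(t,\xi,\xi')$, the map $(x,z)\mapsto\hat f_t(x,\xi,z)-\hat f_t(x,\xi',z)$ is Lipschitz-continuous for $\|x-x'\|_t+|z-z'|$, with constant $\ell\,\sd_t(\xi,\xi')$.
\end{assumption}

Without interaction through the controls, $(i)$ and $(iii)$ are automatic, whatever $\tau$. For Markovian games, $(iii)$ is automatic, whatever $\kappa$.

\begin{theorem}\label{thm:uniform}
Let Assumption \ref{ass:U} hold. There are $K_0$ and $C$, depending only on $(\ell,\bar\tau)$, such that if $K\ge K_0$, then for all $T$ and $N$ the $N$-player game has a unique Nash equilibrium, and
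\[
\Err^{i,N}\le C\Big(\frac1N+\gamma_N\Big),\qquad1\le i\le N.
\]
\end{theorem}

For the last result, we call a map on a linear space \emph{smooth} if it is Fr\'echet differentiable and its derivative is bounded by $\ell$ and $\ell$--Lipschitz-continuous. Paths are measured by $\|\cdot\|_t$.

\begin{assumption}\label{ass:S}
We have $q=1$, and there are Borel maps $\psi^1_t(x)$ and $\psi^2_t(x,a)$, with values in a separable Hilbert space, such that
\[
\sd_t(\xi,\xi')=|\mm_t(\xi)-\mm_t(\xi')|,\quad\text{where }\mm_t(\xi)=\big(\mm^1_t(\xi),\mm^2_t(\xi)\big)\coloneqq\int(\psi^1_t,\psi^2_t)\dd\xi.
\]
The maps $\sigma_t$ and $\psi^1_t$ are smooth, $\hat b_t$ and $\hat f_t$ are smooth functions of $(x,\mm_t(\xi),z)$, $\hat\psi_t\coloneqq\psi^2_t(x,\Lambda_t(x,\xi,z))$ is a smooth function of $(x,\mm^1_t(\xi),z)$, and $g$ is a smooth function of $(x,\mm^1_T(\xi))$. The derivative of $b^0_t$ exists and is $\ell$--Lipschitz-continuous.
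\end{assumption}

\begin{theorem}\label{thm:weak}
Let Assumptions \ref{ass:U}.$(i)$--$(ii)$ and \ref{ass:S} hold. There are $K_0$ and $C$, depending only on $(\ell,\bar\tau)$, such that if $K\ge K_0$, then $\Err^{i,N}\le C/N$ and
\[
\frac{|V^{i,N}-V|}{1+T}+\big|\E[\phi(X^i)]-\E[\phi(\bar X^i)]\big|\le\frac CN,
\]
for all $T$, $N$, $i\le N$, $t\le T$, and every $\phi:\cC\to\R$ which is smooth for $\|\cdot\|_t$.
\end{theorem}

\subsubsection{Examples and counter-examples}

\paragraph{Price impact with delay}
Consider the model of \cite{CL,PT} with quadratic costs. Here $m=d=1$, $A$ is a compact interval, $b^0_t(y)=-Ky$, $\sigma=1$, $b=a$, $g=g(x)$, and
\[
f_t(x,\xi,a)=-\frac{a^2}2+\lambda_t(x)\int a'\xi(\dd x',\dd a')-k_t(x),
\]
where $\lambda$ is bounded, and $\lambda$, $k$, $g$ are Lipschitz-continuous with memory $\tau$. The static equilibrium $a^{i,N}$ is the projection of $z^{i,i}+\lambda_t(x^i)/N$ on $A$. With $\sd_t(\xi,\xi')=|\int a\,\dd(\xi-\xi')|$, Assumption \ref{ass:U} holds in case $(b)$, and $\gamma_N\le\ell^2/N$. The error is thus of order $N^{-1/2}$ uniformly in time. The bound stated in \cite{PT} is of order $N^{-1/4}$ on a fixed horizon.

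\paragraph{Optimality}
\begin{proposition}\label{prop:sharp}
$(i)$ For $m\ge3$ and every $K$, there are games satisfying Assumption \ref{ass:U} with $\gamma_N\le CN^{-2/m}$ and $|V^{i,N}-V|\ge c(T-1)N^{-1/m}$, where $c>0$ and $C$ do not depend on $(N,T)$. There are also games satisfying the assumptions of Theorem \ref{thm:weak} with $|V^{i,N}-V|\ge T/(3N)$.

\smallskip
$(ii)$ Choose one of the three items of Assumption \ref{ass:U}. There are $\ell$ and $\tau$ and, for every $K\ge1$, a constant $c>0$ with the following property. For every $N\ge2$, some game satisfying Assumption \ref{ass:A} and the other two items has a unique mean-field equilibrium, with $\gamma_N\le1/N$, and a Nash equilibrium with $\Err^{i,N}\ge c$. For item $(iii)$, this holds whenever $\ell^2\kappa^2\tau$ exceeds a universal constant. For item $(ii)$, the dimension $m$ depends on $N$.

\smallskip
$(iii)$ There are $\ell$ and $c>0$ such that, for every odd $\tau\ge3$ and $1\le K\le c2^\tau$, some game satisfying Assumption \ref{ass:A} with $T=\tau$ has two mean-field equilibria.
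\end{proposition}

\section{Existence and uniqueness of equilibria}\label{sec:exist}

From now on, $c$ denotes universal constants, and $C$ constants which depend only on $(\ell,\bar\tau)$. In particular, they do not depend on $K$, $N$ or $T$.

\subsection{BSDE characterisation of equilibria}

The next statement is classical, see \cite{CL,PT}.

\begin{lemma}\label{lem:char}
For a profile $\alpha$, define $(Y^i,Z^{i,j})$ by martingale representation under $\PP^\alpha$:
\[
Y^i_t=g(X^i,\xi^N_T)+\int_t^Tf_s(X^i,\xi^N_s,\alpha^i_s)\dd s-\int_t^TZ^{i,0}_s\cdot\dd W^0_s-\sum_{j=1}^N\int_t^TZ^{i,j}_s\cdot\dd B^j_s.
\]
Then $\alpha$ is a Nash equilibrium if and only if $\alpha_t\in\cO^N(t,\bX,(Z^{i,j}_t)_{i,j\ge1})$ almost everywhere. Likewise, a control is optimal for the representative player in the environment $\xi$ if and only if $\alpha_t=\Lambda_t(X,\xi_t,Z_t)$ almost everywhere, where $Z$ is the corresponding integrand of $B$.
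\end{lemma}

\begin{proof}
Fix $i$ and the strategies of the other players. Consider under $\PP$ the BSDE with terminal condition $g(X^i,\xi^N_T)$ whose generator is the supremum of \eqref{eq:static} over $a^i$. It is Lipschitz-continuous because $b$ is bounded, and it has a unique solution, with moments of all orders. By Girsanov's theorem, its initial value exceeds the reward of any strategy by the expected time integral of the gap between the supremum and the value of \eqref{eq:static} at that strategy. A measurable maximiser has no gap. Hence a strategy is optimal exactly when its gap vanishes, in which case the solution is $(Y^i,Z^{i,\cdot})$. Conversely, if $\alpha_t\in\cO^N(t,\bX,Z_t)$, then $(Y^i,Z^{i,\cdot})$ solves this BSDE and there is no gap. The second claim is proved in the same way.
\end{proof}

\subsection{A weighted stability estimate}

A \emph{basis} is a probability space with a filtration $(\cG_t)$ and a Brownian motion $\bB$ which has the martingale representation property. We suppose that $\bB$ is made of $d$-dimensional components, among which are $W^0$ and a distinguished one, $B$. If $\vec Z$ is an integrand for $\bB$, then $Z$ denotes its component along $B$. Equilibria lead to systems of the form
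\begin{equation}\label{eq:E}
\begin{cases}
\dd X_t=\big(b^0_t(X_t)+\sigma_t(X)b_t(X,\xi_t,\alpha_t)\big)\dd t+\sigma_t(X)\dd B_t+\sigma^0\dd W^0_t,\\
\dd Y_t=-f_t(X,\xi_t,\alpha_t)\dd t+\vec Z_t\cdot\dd\bB_t,\qquad Y_T=g(X,\xi_T).
\end{cases}
\end{equation}
We write $\Theta=(X,Y,\vec Z)$, and require that $\sup|X|$, $\sup|Y|$ and $(\int|\vec Z|^2\dd t)^{1/2}$ be in $\LL^4$. The difference of two solutions on $[s,T]$ is a \emph{perturbation}, by which we mean a triple such that
\begin{equation}\label{eq:pert}
\dd\sX_t=(P_t+Q_t)\dd t+S_t\dd B_t,\qquad\sX_t\cdot P_t\le-K|\sX_t|^2,\qquad\dd\sY_t=-F_t\dd t+\vec\sZ_t\cdot\dd\bB_t.
\end{equation}
For a difference of solutions, $P$, $Q$, $S$ and $F$ are the differences of $b^0$, $\sigma b$, $\sigma$ and $f$.

\medskip
Fix $p\in\{2,4\}$; perturbations are assumed to be $p$-integrable in the above sense. Given $L>0$, cover $[s,T]$ by the intervals $I_n\coloneqq[s+nL,s+(n+1)L]$, $0\le n<(T-s)/L$. For a process $U$ and $r\in\{1,2,\infty\}$, set
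\[
[U]_{n,r}\coloneqq\big\|\,\|U\|_{L^r(I_n)}\big\|_{\LL^p},\qquad\cS_r(U)\coloneqq\sum_n2^n[U]_{n,r},\qquad\cM_r(U)\coloneqq\max_n[U]_{n,r}.
\]
For $r=\infty$ we take the supremum over all points of $I_n$. For a forward component $\sX$, these norms are applied to $t\mapsto\|\sX\|_t$. Changing $L$ or shifting the grid changes $\cM_r$ by a factor which depends only on the ratio of the lengths. Since $q\le2\le p$, Minkowski's inequality gives
\begin{equation}\label{eq:mink}
\cN_r\big(\langle U^j\rangle\big)\le\big\langle\cN_r(U^j)\big\rangle,\qquad\cN\in\{\cS,\cM\},\quad r\in\{2,\infty\}.
\end{equation}
When $\cN=\cS$ and $q=2$, the order of the two sums matters, and \eqref{eq:mink} is to be read interval by interval: $[\langle U^j\rangle]_{n,r}\le\langle[U^j]_{n,r}\rangle$. To have the inequality for the full weighted norm as well, we henceforth replace the sum over $n$ by its quadratic version, and \emph{define}
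\begin{equation}\label{eq:Snorm}
\cS_r(U)\coloneqq\Big(\sum_n4^n[U]_{n,r}^2\Big)^{1/2}.
\end{equation}
With this definition, which is the only one used below, \eqref{eq:mink} holds as written for both values of $q$. The next two results are proved in Section \ref{sec:weighted}.

\begin{lemma}\label{lem:forward}
Let $\sX$ satisfy the first two relations in \eqref{eq:pert}, for a Brownian motion $B$ of any dimension in any filtration. If $KL\ge3$ and $Q=Q'+Q''$, then for $\cN\in\{\cS,\cM\}$
\[
\cN_\infty(\sX)\le c\,4^{\tau/L}\Big(\big\|\|\sX\|_s\big\|_{\LL^p}+K^{-1/2}\cN_2(Q')+\cN_1(Q'')+(L/K)^{1/4}\cN_\infty(S)\Big).
\]
\end{lemma}

\begin{proposition}\label{prop:W}
For every $\Gamma\ge1$ there are $L\le1$, $M\ge1$ and $C_0$, depending only on $\Gamma$, with the following property. If $K\ge\e^{C_0(1+\tau)}$ and a perturbation satisfies
\[
|Q|+|F|\le\Gamma(\chi+\zeta)+e,\qquad|S|\le\Gamma\chi,\qquad|\sY_T|\le\Gamma\chi_T,
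\]
for non-negative processes $\chi$, $\zeta$, $e$, then, with $C'$ depending only on $(\Gamma,\bar\tau)$,
\[
\|\sY_s\|_{\LL^p}+M\cS_\infty(\sX)+\cS_2(\vec\sZ)\le\frac14\big(M\cS_\infty(\chi)+\cS_2(\zeta)\big)+C'\Big(\big\|\|\sX\|_s\big\|_{\LL^p}+\cS_1(e)\Big).
\]
\end{proposition}

We always use Proposition \ref{prop:W} with one sufficiently large $\Gamma$ depending only on $\ell$. This fixes the constant $C_0$ of Theorem \ref{thm:threshold}, and we assume from now on that $K\ge\e^{C_0(1+\tau)}\ge3$.

\medskip
Let $X$ solve the first equation in \eqref{eq:E} from $x_0$. Let $X^{[s]}$ agree with $X$ up to time $s$, and solve $\dd X^{[s]}_t=b^0_t(X^{[s]}_t)\dd t+\sigma^0\dd W^0_t$ afterwards. Apply Lemma \ref{lem:forward}, with $L=1$, to $X$, and to $\mathbf 1_G(X-X^{[s]})$ for $G\in\cG_s$. This gives, for $t\ge s$,
\begin{equation}\label{eq:moments}
\E\Big[\sup_{r\in[t,t+1]}\|X\|_r^4\Big]\le C,\qquad\E\Big[\sup_{r\in[t,t+1]}\|X-X^{[s]}\|_r^4\,\Big|\,\cG_s\Big]\le\frac CK.
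\end{equation}
The second bound holds in any larger filtration in which $B$ remains a Brownian motion.

\subsection{Well-posedness and decoupling fields}

We consider three ways of closing \eqref{eq:E}.
\begin{itemize}
\item[$(\mathrm E_\xi)$] The environment $\xi$ is given, and $\alpha_t=\Lambda_t(X,\xi_t,Z_t)$.
\item[$(\mathrm E_\infty)$] The same relation holds, the filtration is generated by $(W^0,B)$, and $\xi_t$ is the law of $(X_{\cdot\wedge t},\alpha_t)$ given $\cF^0_t$.
\item[$(\mathrm E_N)$] There are $N$ copies, driven by components $B^1,\dots,B^N$ of $\bB$. With $Z^{i,j}$ the integrand of $B^j$ in $Y^i$, they are coupled by $\alpha_t=a^N_t(\bX,Z_t)$ and $\xi_t=L^N(\bX_{\cdot\wedge t},\alpha_t)$.
\end{itemize}

\begin{proposition}\label{prop:wp}
$(i)$ On any basis, $(\mathrm E_\xi)$ has a unique solution from any time $s$ and any $\cG_s$-measurable initial path in $\LL^4$. Suppose that $\xi$ is progressive for a filtration $\HH$ generated by $W^0$ and components of $\bB$ other than $B$. Then the solution from $x_0$ is adapted to $\HH\vee\FF^B$. Moreover, all solutions satisfy $Y_s=u^\xi(s,X)$, for an $\cH_s$-measurable random function $u^\xi(s,\cdot)$ which is $C$--Lipschitz-continuous for $\|\cdot\|_s$.

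\smallskip
$(ii)$ $(\mathrm E_\infty)$ has a unique solution from $x_0$, and it describes the unique mean-field equilibrium.

\smallskip
$(iii)$ Under Assumption \ref{ass:U}.$(i)$, $(\mathrm E_N)$ has a unique solution from $(x_0,\dots,x_0)$ on any basis. It is adapted to $(W^0,B^1,\dots,B^N)$, and describes the unique Nash equilibrium. Moreover $Y^i_s=v^i(s,\bX)$, where $v^i$ is deterministic and
\begin{equation}\label{eq:lipv}
|v^i(s,\bx)-v^i(s,\bx')|\le C\big(\|x^i-x'^i\|_s+\langle\|x^j-x'^j\|_s\rangle\big).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: contraction.} Given an input $(X,\vec Z)$, compute $\alpha$ and $\xi$ by the closing relations. For $(\mathrm E_\infty)$ this is not circular, as $\Lambda$ only involves the first marginal. Insert the input in $\sigma$, $b$, $f$ and $g$, but not in $b^0$, and solve \eqref{eq:E}. If two inputs differ by $(\delta X,\delta\vec Z)$, the outputs differ by a perturbation to which Proposition \ref{prop:W} applies with $e=0$.

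For $(\mathrm E_\xi)$, we take $\chi_t=\|\delta X\|_t$ and $\zeta=|\delta\vec Z|$. For $(\mathrm E_\infty)$, we add to each of them its conditional quadratic mean given $\cF^0_T$. For $(\mathrm E_N)$, we add the average $\langle\cdot\rangle$ over the players. By Jensen's inequality and \eqref{eq:mink}, this at most doubles the norms, taking the maximum over the players in the last case. So the map is a $1/2$-contraction for $M\cS_\infty(X)+\cS_2(\vec Z)$, with $p=4$. The Picard iterates are functionals of the relevant Brownian motions and of the initial condition, which proves the adaptedness claims.

\medskip
\emph{Step 2: decoupling fields.} Let $u^\xi(s,x)$ and $v^i(s,\bx)$ be the values of $Y_s$ and $Y^i_s$ for deterministic initial paths. By Step 1, the first is $\cH_s$-measurable, and the second is deterministic and independent of the basis. For two solutions of $(\mathrm E_N)$, let $n_i$ be the left-hand side in Proposition \ref{prop:W} for player $i$, and $d_i\coloneqq\|\|X^i-X'^i\|_s\|_{\LL^p}$. Then
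\[
n_i\le\tfrac14\big(n_i+\langle n_j\rangle\big)+Cd_i.
\]
Averaging gives $\langle n_j\rangle\le C\langle d_j\rangle$, and then \eqref{eq:lipv}. The same argument for $(\mathrm E_\xi)$, after multiplying the perturbation by $\mathbf 1_G$ with $G\in\cG_s$, gives the almost sure Lipschitz bound on $u^\xi$. The identities $Y_s=u^\xi(s,X)$ and $Y^i_s=v^i(s,\bX)$ hold for finitely-valued initial paths by uniqueness, and in general by approximation.

\medskip
\emph{Step 3: back to the weak formulation.} Take the solution of $(\mathrm E_N)$ and set $W^i\coloneqq B^i+\int_0^\cdot b_t(X^i,\xi_t,\alpha^i_t)\dd t$. Under an equivalent measure, $(W^0,\dots,W^N)$ is a Brownian motion, and $\bX$ is the strong solution of \eqref{eq:ref}. Hence $\bX$, $Y^i=v^i(\cdot,\bX)$, the density $Z^{i,j}$ of the covariation of $Y^i$ and $W^j$, and finally $\alpha$, are adapted to this Brownian motion. By Lemma \ref{lem:char}, $\alpha$ is a Nash equilibrium. Conversely, any Nash equilibrium yields a solution of $(\mathrm E_N)$ under its own measure, as the representation property is preserved by Girsanov's theorem. Thus $Y^i=v^i(\cdot,\bX)$, which determines $Z$ and $\alpha$.

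The same construction, with $u^\xi$, turns the solution of $(\mathrm E_\infty)$ into a mean-field equilibrium. Conversely, a mean-field equilibrium solves $(\mathrm E_{\hat\xi})$ under its own measure. By $(i)$ it is adapted to $(W^0,B)$, so it solves $(\mathrm E_\infty)$. This determines $\hat\xi$ as a function of $W^0$, and then $\hat\alpha$.
\end{proof}

\section{Limit theorems for large population games}\label{sec:limit}

We write $\Theta^i$ and $\alpha^i$ for the processes of player $i$ at a Nash equilibrium, and $\bar\Theta^i$ for the solution of $(\mathrm E_\infty)$ driven by $(W^0,B^i)$. Let
\[
\aleph^i_t\coloneqq\bar d\big(\alpha^i_t,\Lambda_t(X^i,\xi^N_t,Z^{i,i}_t)\big).
\]
All integrands, as well as $\aleph^i$, are set to $0$ at time $T$. We pass from $\xi^N_t$ to $\hat\xi_t$ through $L^N(\bar\bX_{\cdot\wedge t},\bar\alpha_t)$, and recall that $\Lambda$ only involves first marginals. Assumption \ref{ass:A} then gives
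\begin{align}
\bar d(\alpha^i_t,\bar\alpha^i_t)&\le\aleph^i_t+\ell\Big(\|X^i-\bar X^i\|_t+\langle\|X^j-\bar X^j\|_t\rangle+|Z^{i,i}_t-\bar Z^i_t|+\eps^N_t\Big),\label{eq:da}\\
\sd_t(\xi^N_t,\hat\xi_t)&\le3\ell\Big(\langle\|X^j-\bar X^j\|_t\rangle+\kappa\langle|Z^{j,j}_t-\bar Z^j_t|\rangle+\langle\aleph^j_t\rangle+\eps^N_t\Big).\label{eq:dxi}
\end{align}

\subsection{Proof of Theorem \ref{thm:threshold}}

Existence and uniqueness are in Proposition \ref{prop:wp}. We work under $\PP^{\hat\alpha^N}$, with $p=2$. By \eqref{eq:moments}, the total reward of player $i$ has variance at most $C_T$, so that $\sum_j\E[\int_0^T|Z^{i,j}_t|^2\dd t]\le C_T$. Lemma \ref{lem:char}, Assumption \ref{ass:A}.$(iv)$ and the Cauchy--Schwarz inequality give $\E[\int_0^T(\aleph^i_t)^2\dd t]\le C_T/N$.

\medskip
By \eqref{eq:da} and \eqref{eq:dxi}, Proposition \ref{prop:W} applies to $(\sX^i,\sY^i,\vec\sZ^i)\coloneqq\Theta^i-\bar\Theta^i$ with
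\[
\chi_t=\|\sX^i\|_t+\langle\|\sX^j\|_t\rangle+\eps^N_T\mathbf 1_{\{t=T\}},\qquad\zeta=|\sZ^i|+\langle|\sZ^j|\rangle,\qquad e=C\big(\eps^N+\aleph^i+\langle\aleph^j\rangle\big).
\]
Take the maximum over $i$, and use \eqref{eq:mink} to absorb the terms in $\sX$ and $\sZ$. We get
\[
|\sY^i_0|+\cS_\infty(\sX^i)+\cS_2(\vec\sZ^i)\le C_T\big(N^{-1/2}+\gamma_N^{1/2}\big).
\]
Since $\sY^i_0=V^{i,N}-V$, we conclude with \eqref{eq:da}.\qed

\subsection{Proof of Theorem \ref{thm:uniform}}\label{sec:uniform}

By Proposition \ref{prop:wp}, the Nash equilibrium exists, is unique, and can be realised on any basis. Uniqueness also implies that the family $(X^j,\alpha^j,Z^{j,j},\bar X^j,\bar Z^j)_{j\le N}$ is exchangeable given $W^0$, so we consider player $1$. We use the basis generated by
\[
\bB=(W^0,B^1,\dots,B^N,B'),
\]
where $B'$ is one more Brownian motion. We set $B\coloneqq B^1$ and $\bar\Theta\coloneqq\bar\Theta^1$, and let $\HH$ be generated by all components except $B$. We treat $p=2$ and $p=4$ together.

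\subsubsection{Step 1: two estimates}

Comparing the values of $h$ at $\Lambda_t(x,\xi,z)$ and $\Lambda_t(x,\xi,z')$ shows that $\hat f_t(x,\xi,z)-\hat f_t(x,\xi,z')$ lies between $-z\cdot\delta b$ and $-z'\cdot\delta b$, where $\delta b$ is the corresponding difference of $b$. Hence
\begin{equation}\label{eq:envelope}
|\hat f_t(x,\xi,z)-\hat f_t(x,\xi,z')|\le\ell^2(|z|+|z'|)|z-z'|.
\end{equation}
The factor $|z|+|z'|$ is small along solutions.

\begin{lemma}\label{lem:small}
Let $U$ be either $(\sum_{j=1}^N|Z^{i,j}|^2)^{1/2}$ for $(\mathrm E_N)$, or $|Z|$ for $(\mathrm E_\xi)$ with an $\HH$-progressive $\xi$. For $L\le\bar\tau+1$ and every progressive process $U'$,
\[
\cM_1(UU')\le CK^{-1/8}\cM_2(U'),\qquad\cM_2(U)\le C.
\]
\end{lemma}

\begin{proof}
Consider $(\mathrm E_N)$. Fix $s$ and $[t,t']\subset[s,s+\bar\tau+1]$. Let $\Xi\coloneqq v^i(t',\bX)+\int_t^{t'}f_r(X^i,\xi^N_r,\alpha^i_r)\dd r$. Let $\Xi^{[s]}$ be the same expression with every $X^j$ replaced by $X^{j,[s]}$ and every control by $a_o$. It is $\cG_s\vee\cF^0_{t'}$-measurable, so its martingale representation after time $s$ involves no $B^j$. By \eqref{eq:lipv}, \eqref{eq:moments} and the boundedness of $A$,
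\[
\E\bigg[\int_t^{t'}U_r^2\dd r\,\bigg|\,\cG_s\bigg]\le\E\big[|\Xi-\Xi^{[s]}|^2\,\big|\,\cG_s\big]\le C\big(K^{-1/2}+(t'-t)^2\big).
\]
Summing over $\lceil K^{1/4}\rceil$ equal subintervals gives $\E[\int_{[s,s+\bar\tau+1]}U_r^2\dd r\,|\,\cG_s]\le CK^{-1/4}$. For $(\mathrm E_\xi)$, argue in the same way with $u^\xi$ and with $\xi$ unchanged; then $\Xi^{[s]}$ is $\cG_s\vee\cH_{t'}$-measurable.

We now use the $\LL^p$ form of Fefferman's inequality, see \cite{DT}: if $\E[\int_s^{t'}U^2\dd r\,|\,\cG_s]\le\beta^2$ for all $s\in[t,t']$, then $\|\int_t^{t'}|UU'|\dd r\|_{\LL^p}\le c\beta\|(\int_t^{t'}|U'|^2\dd r)^{1/2}\|_{\LL^p}$. This is the first claim. The second is already proved for $p=2$. For $p=4$, it follows from the first with $p=2$ and $U'=U$.
\end{proof}

The next estimate replaces Proposition \ref{prop:W} on long horizons, and is proved in Section \ref{sec:mixing}. Let $X$ be the forward component of $(\mathrm E_\xi)$ for some $\HH$-progressive $\xi$. We call it the \emph{reference state}, and set
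\[
\cR_t\coloneqq\cH_T\vee\sigma\big(X_r:(t-\tau)^+\le r\le t\big).
\]

\begin{proposition}\label{prop:U}
Let Assumption \ref{ass:U}.$(ii)$ hold. There is $\theta_0>0$, depending only on $(\ell,\bar\tau)$, with the following property. Fix $\Gamma\ge1$, $\Delta\in(0,1]$, and $L=\tau+\Delta$. For a perturbation on $[0,T]$ with $\sX_0=0$, let $\rx\coloneqq\cM_\infty(\sX)$ and $\rz\coloneqq\cM_2(\sZ)$. Assume that, for some $\delta\ge0$,
\begin{itemize}
\item[$(a)$] $Q=Q'+Q''$, with $\cM_2(Q')+\cM_\infty(S)\le\Gamma(\rx+\rz)+\delta$ and $\cM_1(Q'')\le\delta$;
\item[$(b)$] for every $t$, $\|\sY_t-D_t\|_{\LL^p}\le\Gamma\rx+\delta$ for some $\cR_t$-measurable $D_t$, with $D_T=0$;
\item[$(c)$] $\cM_1(F-F^0)\le\Gamma\rx+\theta_0\rz+\delta$ for some $\HH$-progressive $F^0$.
\end{itemize}
If $K$ exceeds a constant depending only on $(\ell,\bar\tau,\Gamma,\Delta)$, then $\rx+\rz\le C\Gamma\delta$.
\end{proposition}

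\subsubsection{Step 2: the influence of one player}

Let $(\Theta'^j)_{j\le N}$ solve $(\mathrm E_N)$ with $B^1$ replaced by $B'$. Its empirical measure $\xi'$ is an $\HH$-progressive environment. We claim that
\begin{equation}\label{eq:influence}
\max_{j\ge2}\cM_\infty(X^j-X'^j)+\cM_2\big(\sd(\xi^N,\xi')\big)+\|\sd_T(\xi^N_T,\xi'_T)\|_{\LL^p}+\max_j\cM_2(\aleph^j)\le CN^{-1/q}.
\end{equation}
For $j\ge2$, $\Theta^j-\Theta'^j$ is a perturbation driven by $B^j$. Take $L\le1$, and let $\rx$ and $\rz$ be the maxima over $j\ge2$ of $\cM_\infty(X^j-X'^j)$ and $\cM_2(\vec Z^j-\vec Z'^j)$. The components of $\vec Z^j-\vec Z'^j$ along $B^1$ and $B'$ are $Z^{j,1}$ and $-Z'^{j,1}$. So the processes $u_j$ of Assumption \ref{ass:U}.$(i)$ satisfy $\cM_2(u_j)\le\rx+2\rz$ for $j\ge2$. Also $\cM_2(u_1)\le C$, by \eqref{eq:moments} and Lemma \ref{lem:small}.

\medskip
We have $\sd(\xi^N,\xi')\le C\langle u_k\rangle$ and, for player $j$, $|Q|+|F|\le C(u_j+\langle u_k\rangle)$. With \eqref{eq:mink} and \eqref{eq:lipv}, this gives
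\[
\cM_2(Q)+\cM_2(F)\le C(\rx+\rz+N^{-1/q}),\qquad\sup_t\|Y^j_t-Y'^j_t\|_{\LL^p}\le C(\rx+N^{-1/q}).
\]
The Burkholder--Davis--Gundy and Doob inequalities on each $I_n$, and Lemma \ref{lem:forward}, now yield
\[
\rz\le C(\rx+N^{-1/q})+C\sqrt L\,\rz,\qquad\rx\le C4^{\tau/L}K^{-1/4}(\rx+\rz+N^{-1/q}),
\]
with $C$ independent of $L$. Choosing $L$ small and then $K$ large, we get $\rx+\rz\le CN^{-1/q}$. This bounds the first three terms in \eqref{eq:influence}. By symmetry, it also gives $\cM_2(Z^{j,k})\le CN^{-1/q}$ for all distinct $j,k\ge1$. The bound on $\aleph^j$ then follows from Assumption \ref{ass:A}.$(iv)$, \eqref{eq:moments} and Lemma \ref{lem:small}.

\subsubsection{Step 3: reduction to an exogenous environment}

From here on $L=\tau+\Delta$, where $\Delta\in(0,1]$ is chosen in Step 4 in terms of $(\ell,\bar\tau)$. Let $\Theta^\circ$ solve $(\mathrm E_{\xi'})$, driven by $B$. Consider the perturbation $\Theta^1-\Theta^\circ$, and let $\eta\coloneqq\sd(\xi^N,\xi')+\aleph^1$. By \eqref{eq:envelope},
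\[
|Q_t|\le C(\|\sX\|_t+|\sZ_t|+\eta_t),\quad|S_t|\le\ell\|\sX\|_t,\quad|F_t|\le C\big(\|\sX\|_t+(|Z^{1,1}_t|+|Z^\circ_t|)|\sZ_t|+\eta_t\big).
\]
We apply Proposition \ref{prop:U} with reference state $X^\circ$ and $\delta=CN^{-1/q}$. Conditions $(a)$ and $(c)$ hold for large $K$, with $F^0=0$, by \eqref{eq:influence} and Lemma \ref{lem:small}. For $(b)$ and $t<T$, take
\[
D_t\coloneqq v^1(t,X^\circ,X'^2,\dots,X'^N)-u^{\xi'}(t,X^\circ),
\]
and use \eqref{eq:lipv} and \eqref{eq:influence}. At time $T$, use the Lipschitz continuity of $g$. We obtain
\begin{equation}\label{eq:cavity}
\cM_\infty(X^1-X^\circ)+\cM_2(Z^{1,1}-Z^\circ)+\frac{|Y^1_0-Y^\circ_0|}{1+T}\le CN^{-1/q}.
\end{equation}
The last term is bounded through the inequality
\begin{equation}\label{eq:value}
|\sY_0|\le\|\sY_T\|_{\LL^p}+(1+T/L)\cM_1(F),
\end{equation}
which holds for any perturbation on the present basis.

\subsubsection{Step 4: propagation of chaos}\label{sec:close}

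Now let $(\sX,\sY,\vec\sZ)\coloneqq\Theta^\circ-\bar\Theta$, with norms $\rx$ and $\rz$ as in Proposition \ref{prop:U}, and set
\[
\eta_t\coloneqq\sd_t(\xi'_t,\hat\xi_t),\qquad\delta_N\coloneqq N^{-1/q}+\sup_t\|\eps^N_t\|_{\LL^p}.
\]
By exchangeability and \eqref{eq:cavity}, we have $\cM_\infty(X^j-\bar X^j)\le\rx+C\delta_N$ and $\cM_2(Z^{j,j}-\bar Z^j)\le\rz+C\delta_N$ for all $j$. Thus \eqref{eq:dxi} and \eqref{eq:influence} give
\begin{equation}\label{eq:eta}
\cM_2(\eta)\le3\ell\kappa\,\rz+C(\rx+\delta_N),\qquad\|\eta_T\|_{\LL^p}\le C(\rx+\delta_N).
\end{equation}
We apply Proposition \ref{prop:U} with reference state $\bar X$ and $\delta=C\delta_N$. Condition $(a)$ follows from \eqref{eq:eta}. Condition $(b)$ holds with $D_t\coloneqq u^{\xi'}(t,\bar X)-u^{\hat\xi}(t,\bar X)$ for $t<T$, and by \eqref{eq:eta} for $t=T$. For $(c)$, let
\[
\varphi_t\coloneqq\hat f_t(\bar X,\xi'_t,\bar Z_t)-\hat f_t(\bar X,\hat\xi_t,\bar Z_t).
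\]
By \eqref{eq:envelope} and Lemma \ref{lem:small}, $\cM_1(F-\varphi)\le C\rx+CK^{-1/8}\rz$. It remains to treat $\varphi$.

\medskip
\emph{Case $(a)$ of Assumption \ref{ass:U}.$(iii)$.} Take $F^0=0$. Since $|\varphi|\le2\ell^2\eta$,
\[
\cM_1(\varphi)\le2\ell^2\sqrt L\,\cM_2(\eta)\le6\ell^3\sqrt{c_0+\Delta}\;\rz+C(\rx+\delta_N).
\]
We fix $c_0=\Delta\le1$ so that $6\ell^3\sqrt{2\Delta}\le\theta_0/2$. Then $(c)$ holds for large $K$.

\medskip
\emph{Case $(b)$.} Keep the same $\Delta$. The process $\bar X^{[0]}$ is $\FF^0$-adapted, so we may take $F^0_t\coloneqq\hat f_t(\bar X^{[0]},\xi'_t,0)-\hat f_t(\bar X^{[0]},\hat\xi_t,0)$. Then $|\varphi-F^0|\le\ell\varpi\eta$, where $\varpi_t\coloneqq\|\bar X-\bar X^{[0]}\|_t+|\bar Z_t|$. For every $\HH$-progressive $U$,
\begin{equation}\label{eq:varpi}
\cM_1(\varpi U)\le CK^{-1/8}\cM_2(U).
\end{equation}
For the term $|\bar Z|$, this is Lemma \ref{lem:small}. For the other term, condition on $\cH_T$ and use \eqref{eq:moments} in the filtration $(\cH_T\vee\cF^B_t)$. Hence $(c)$ again holds for large $K$.

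\medskip
In both cases, we conclude that
\begin{equation}\label{eq:strong}
\cM_\infty(X^\circ-\bar X)+\cM_2(Z^\circ-\bar Z)+\cM_2(\eta)+\|\eta_T\|_{\LL^p}\le C\delta_N.
\end{equation}
For $p=2$, we have $\delta_N^2\le2(1/N+\gamma_N)$. The theorem follows from \eqref{eq:strong}, \eqref{eq:cavity}, \eqref{eq:influence}, \eqref{eq:da} and \eqref{eq:value}.\qed

\subsection{Proof of Theorem \ref{thm:weak}}

We keep the notations of Step 4. Smoothness of $\hat f$ implies case $(b)$ of Assumption \ref{ass:U}.$(iii)$. The variable $\eps^N_t$ is the norm of an average of conditionally i.i.d.\ centred Hilbert-valued variables. Their fourth moments are bounded, by Assumption \ref{ass:A}.$(ii)$ and \eqref{eq:moments}. Hence $\|\eps^N_t\|_{\LL^4}\le CN^{-1/2}$, and $\Err^{i,N}\le C/N$. With $\vartheta_t\coloneqq\|\sX\|_t+|\sZ_t|+\eta_t$, estimate \eqref{eq:strong} reads
\begin{equation}\label{eq:L4}
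\cM_\infty(\sX)+\cM_2(\vartheta)+\|\vartheta_T\|_{\LL^4}\le CN^{-1/2},\qquad\text{for }p=4.
\end{equation}

\subsubsection{Step 1: averaging over the other players}

Let $\cK\coloneqq\cF^0_T\vee\cF^B_T$, and write $\widetilde U\coloneqq\E[U|\cK]$ and $\E^0\coloneqq\E[\,\cdot\,|\cF^0_T]$. Conditioning on $\cK$ preserves adaptedness and decreases all our norms. It commutes with integrals against $\dd t$, $\dd W^0$ and $\dd B$, and annihilates integrals against the other components of $\bB$. For a smooth map $\phi$, and also for $b^0$,
\begin{equation}\label{eq:taylor}
|\phi(y)-\phi(y')-D\phi(\bar y)(y-y')|\le C|y-y'|\big(|y-y'|+|y-\bar y|\big).
\end{equation}
We always expand at $\bar y=(\bar X,\mm_t(\hat\xi_t),\bar Z_t)$, which is $\cK$-measurable. In this way, the average of $\Theta^\circ-\bar\Theta$ is a perturbation with $P_t=Db^0_t(\bar X_t)\widetilde\sX_t$, the remainder for $b^0$ being included in $Q$. Unless otherwise stated, $p=2$. Let $\rx\coloneqq\cM_\infty(\widetilde\sX)$ and $\rz\coloneqq\cM_2(\widetilde\sZ)$.

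\medskip
The bias of the environment is $\mu_t\coloneqq\E[\mm_t(\xi'_t)|\cK]-\mm_t(\hat\xi_t)$. Given $W^0$, the process $\xi'$ is independent of $B$ and has the law of $\xi^N$. By exchangeability,
\[
\mu^1_t=\E^0\big[\psi^1_t(X^1)-\psi^1_t(\bar X)\big],\qquad\mu^2_t=\E^0\big[\psi^2_t(X^1,\alpha^1_t)-\psi^2_t(\bar X,\bar\alpha^1_t)\big].
\]
Since $q=1$, estimates \eqref{eq:influence} and \eqref{eq:cavity} allow us to replace $\psi^1_t(X^1)$ by $\psi^1_t(X^\circ)$, and $\psi^2_t(X^1,\alpha^1_t)$ by $\hat\psi_t(X^\circ,\mm^1_t(\xi'_t),Z^\circ_t)$. The errors are at most $C/N$, in $\cM_\infty$ and $\cM_2$ respectively. Apply \eqref{eq:taylor} and \eqref{eq:L4}, first to $\mu^1$ and then to $\mu^2$. We find
\begin{equation}\label{eq:bias}
\cM_\infty(\mu^1)\le C\Big(\rx+\frac1N\Big),\qquad|\mu|\le\rho+e,\qquad\cM_2(\rho)\le C(\rx+\rz),\qquad\cM_1(e)\le\frac CN,
\end{equation}
where $\rho_t\coloneqq C\,\E^0[\|\widetilde\sX\|_t+|\widetilde\sZ_t|]$ is $\FF^0$-progressive. Enlarging $e$, we assume that $e\ge\E[\vartheta^2|\cK]$. By \eqref{eq:taylor}, the averaged perturbation satisfies
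\begin{equation}\label{eq:avg}
\begin{gathered}
|Q_t|+|F_t|\le C\big(\|\widetilde\sX\|_t+|\widetilde\sZ_t|+\rho_t+e_t\big),\qquad|S_t|\le C\big(\|\widetilde\sX\|_t+\E[\|\sX\|_t^2|\cK]\big),\\
|\widetilde\sY_T|\le C\big(\|\widetilde\sX\|_T+|\mu^1_T|+\E[\vartheta_T^2|\cK]\big).
\end{gathered}
\end{equation}
So conditions $(a)$, and $(b)$ at time $T$, of Proposition \ref{prop:U} hold with $\delta=C/N$.

\medskip
For $(c)$, take $F^0_t\coloneqq D_\mm\hat f_t(\bar X^{[0]},\mm_t(\hat\xi_t),0)\mu_t$. By \eqref{eq:envelope}, $|D_z\hat f_t(\bar y)|\le2\ell^2|\bar Z_t|$. As $D_\mm\hat f$ is bounded and Lipschitz-continuous,
\[
|F_t-F^0_t|\le C\big(\|\widetilde\sX\|_t+|\bar Z_t||\widetilde\sZ_t|+\varpi_t\rho_t+e_t\big).
\]
Lemma \ref{lem:small}, \eqref{eq:varpi} and \eqref{eq:bias} give $(c)$ for large $K$.

\subsubsection{Step 2: the averaged value depends on the recent past}

It remains to check $(b)$ at a time $s<T$, with reference state $\bar X$. Let $\Theta^\flat$ solve $(\mathrm E_{\xi'})$ on $[s,T]$ from the path $\bar X_{\cdot\wedge s}$, so that $Y^\flat_s=u^{\xi'}(s,\bar X)$. Then
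\[
D_s\coloneqq\E[Y^\flat_s|\cK]-\bar Y_s=\E^0\big[u^{\xi'}(s,x)\big]\big|_{x=\bar X}-u^{\hat\xi}(s,\bar X)
\]
is $\cR_s$-measurable. With $(\sX^\sharp,\sY^\sharp,\vec\sZ^\sharp)\coloneqq\Theta^\circ-\Theta^\flat$, we have $\widetilde\sY_s-D_s=\widetilde\sY^\sharp_s$.

\medskip
Both $\Theta^\circ$ and $\Theta^\flat$ solve $(\mathrm E_{\xi'})$, and $\sX^\sharp=\sX$ on $[0,s]$. Let $\vartheta^\sharp_t\coloneqq\|\sX^\sharp\|_t+|\sZ^\sharp_t|$. Proposition \ref{prop:W} on $[s,T]$, with its own interval length, and \eqref{eq:L4} give
\begin{equation}\label{eq:sharpL4}
\cS_\infty(\sX^\sharp)+\cS_2(\vartheta^\sharp)\le CN^{-1/2},\qquad\text{for }p=4.
\end{equation}
Next we average $\Theta^\circ-\Theta^\flat$, again using \eqref{eq:taylor} at $\bar y$. The two solutions have the same environment, so that no bias appears. The averaged perturbation satisfies the hypothesis of Proposition \ref{prop:W} with $\zeta=|\widetilde\sZ^\sharp|$, $e=C\,\E[\vartheta^\sharp(\vartheta^\sharp+\vartheta)|\cK]$, and
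\[
\chi_t=\|\widetilde\sX^\sharp\|_t+C\,\E\Big[\|\sX^\sharp\|_t\big(\|\sX^\sharp\|_t+\|\sX\|_t+\eta_T\mathbf 1_{\{t=T\}}\big)\,\Big|\,\cK\Big].
\]
Use the Cauchy--Schwarz inequality on each $I_n$, and put the weight on the first factor of each product. By \eqref{eq:sharpL4} and \eqref{eq:L4}, $\cS_1(e)\le C/N$, and the last term of $\chi$ has $\cS_\infty$-norm at most $C/N$. Hence
\[
\|\widetilde\sY_s-D_s\|_{\LL^2}\le C\big\|\|\widetilde\sX\|_s\big\|_{\LL^2}+\frac CN\le C\Big(\rx+\frac1N\Big).
\]

\subsubsection{Step 3: conclusion}

Proposition \ref{prop:U} now gives $\rx+\rz\le C/N$. By \eqref{eq:avg} and \eqref{eq:value}, $|Y^\circ_0-V|=|\widetilde\sY_0|\le C(1+T)/N$. For smooth $\phi$, \eqref{eq:taylor} gives
\[
|\E[\phi(X^\circ)-\phi(\bar X)]|\le C\,\E\big[\|\widetilde\sX\|_t+\|\sX\|_t^2\big]\le\frac CN.
\]
Both bounds carry over from $\Theta^\circ$ to $\Theta^1$ by \eqref{eq:cavity}.\qed

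\subsection{Proof for the examples}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Throughout, $b^0_t(y)=-Ky$, $x_0=0$, $\sigma^0=0$ and $q=1$. Unless otherwise stated, $m=d=1$, $\sigma=1$, $\kappa=1$, $\tau=0$ and $g=0$.

\medskip
\emph{Step 1: the rates.} Let $m=d\ge3$, $\sigma=\mathrm I$, $b=a$, and let $A$ be the unit ball. Let $\sd_t$ be the distance $\cW_1$ between the laws of the states at time $t$. Take $f_t=-|a|^2/2+\sd_t(\xi,\hat\xi_t)$, where $\hat\xi_t$ is the law of $(X_{\cdot\wedge t},0)$ under $\PP$. Then $\hat\alpha=0$ and $V=0$. The estimate $\E[\eps^N_t]\le CN^{-1/m}$ of \cite[Theorem 1]{FG} and the Efron--Stein inequality give $\gamma_N\le CN^{-2/m}$. For $t\ge1$, the density of $X_t$ is bounded uniformly in $t$. Its law is therefore at distance at least $c(K,m)N^{-1/m}$ from any measure with $N$ atoms. By playing $0$, each player secures $c(K,m)(T-1)N^{-1/m}$.

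Next, let $A=[-\pi/2,\pi/2]$, $b=\sin a$, and $f=\cos a+\int\sin a'\,\xi(\dd x',\dd a')$. Then $\Lambda=\arctan z$ and $a^{i,N}=\arctan(z^{i,i}+1/N)$, and Assumption \ref{ass:S} holds. All integrands vanish at equilibrium. Thus $V=T$, and $V^{i,N}=T(1+1/N)(1+1/N^2)^{-1/2}\ge T+T/(3N)$.

\medskip
\emph{Step 2: an elementary control problem.} On an interval of length $\theta$, let $b=a$, and let $w$ be the increment of $W$ divided by $\sqrt\theta$. For $0\le k\le1\wedge\theta^{-1/2}$, consider the reward $k\sqrt\theta\tanh w-\frac12\int\alpha_t^2\dd t$. By the Cole--Hopf transform, the optimal measure has density proportional to $\exp(k\sqrt\theta\tanh w)$. The optimal control $\mathfrak a^k$ is the martingale, under this measure, with terminal value $k\tanh'(w)$. It depends only on the increments of $W$ on the interval, and
\begin{equation}\label{eq:toy}
0\le\mathfrak a^k_t\le k,\qquad\E[\mathfrak a^k_t]\ge c_1k,\qquad c_1\coloneqq\e^{-2}\E[\tanh'(\mathcal Z)],
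\end{equation}
where $\mathcal Z$ is a standard Gaussian variable.

\medskip
\emph{Step 3: item $(i)$ is needed.} We borrow the mechanism of Beno\^it and Krishna \cite{BK} for finitely repeated games. Let $A=[-1,1]$, $\mm(\xi)\coloneqq\int a\,\dd\xi$ and $\sd_t\coloneqq|\mm(\xi)-\mm(\xi')|$. For $t<1$, let $b=a$ and $f=-a^2/2$. For $t\ge1$, let $b=0$ and $f=-a^2/2+\max\{2\mm(\xi),-\mm(\xi)\}$. Then $\hat\alpha=0$ and $\gamma_N=0$.

For $t\ge1$, static best responses belong to $\{2/N,-1/N\}$, so Assumption \ref{ass:A} holds. Both constant profiles are static equilibria. Their rewards are $4/N-2/N^2$ and $1/N-1/(2N^2)$, and differ by some $r_N\ge2/N$. Take $T=1+N^2$. After time $1$, let the players use the first profile for a duration $r_N^{-1}\sum_j(1+\tanh W^j_1)\le N^2$, and then the second. On $[0,1)$, let each of them use $\mathfrak a^1$. Up to a constant, player $i$ then faces the problem of Step 2 with $k=\theta=1$. So this is a Nash equilibrium, and $\Err^{i,N}\ge c_1^2$.

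\medskip
\emph{Step 4: item $(iii)$ is needed.} Let $A=[0,1]$, $\theta=\tau/3$, and $T=(2n_\star+3)\theta$ for an integer $n_\star$. Phase $j$ is $[j\theta,(j+1)\theta)$. Let $w_{-1}\coloneqq0$, and
\[
w_j(x)\coloneqq\theta^{-1/2}\bigg(x_{(j+1)\theta}-x_{j\theta}+K\int_{j\theta}^{(j+1)\theta}x_s\dd s\bigg),\qquad\pi_j\coloneqq\tanh w_j.
\]
Thus $w_j(X^i)$ is the normalised increment of $W^i$ in phase $j$. In even phases, $b=0$ and $f=-a^2/2$. In an odd phase $j$, $b=a$ and
\[
f_t=-\frac{a^2}2+\ell\,\pi_{j-2}(x)\,\pi_{j-1}^+(x)\,\mm_t(\xi),\qquad\mm_t(\xi)\coloneqq\kappa\int\pi_{j-1}^-(x')(a'\wedge\delta)\,\xi(\dd x',\dd a').
\]
Finally $g=\pi_{2n_\star+1}(x)\,|\mm_T(\xi)|$, with $\mm_T(\xi)\coloneqq\delta\int\pi_{2n_\star+2}\dd\xi$. Set $\mm_t=0$ in even phases, and $\sd_t\coloneqq|\mm_t(\xi)-\mm_t(\xi')|$.

If $\delta>0$ is small in terms of $(K,\ell,\theta)$, the Lipschitz conditions hold with constant $\ell$ and memory $\tau$, and $\gamma_N\le1/N$. Since $\pi^+\pi^-=0$, a player's own action does not affect their interaction term. Hence $a^{i,N}=\Lambda(z^{i,i})$, and Assumptions \ref{ass:A} and \ref{ass:U}.$(i)$--$(ii)$ hold. In the mean-field game, the last phase is uncontrolled, so $\mm_T=0$. The optimal control then vanishes in the last odd phase, hence $\mm_t$ vanishes there, and so on. The unique equilibrium is $\hat\alpha=0$.

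For $N\ge2$ players, let $c_2\coloneqq\E[(\tanh\mathcal Z)^+]^2$, let $(\mathcal Z_j)$ be independent copies of $\mathcal Z$, and define
\[
k_{n_\star}\coloneqq\frac\delta{\sqrt\theta}\,\E\bigg|\frac1N\sum_{j=1}^N\tanh\mathcal Z_j\bigg|,\qquad k_{n-1}\coloneqq\Big(1-\frac1N\Big)\Phi(k_n),\qquad\Phi(k)\coloneqq\frac{c_2\ell\kappa}{\sqrt\theta}\int_0^\theta\E[\mathfrak a^k_t\wedge\delta]\dd t.
\]
For small $\delta$, all $k_n$ are at most $1\wedge\theta^{-1/2}$. Let every player use $\mathfrak a^{k_n}$ in phase $2n+1$, and $0$ in even phases. Whatever player $i$ does, the increments of all players in phase $2n$ and the controls of the others in phase $2n+1$ are independent of each other and of the earlier phases. The reward of player $i$ is therefore
\[
\E\bigg[\sum_{n=0}^{n_\star}k_n\sqrt\theta\,\pi_{2n+1}(X^i)-\frac12\int_0^T(\alpha^i_t)^2\dd t\bigg].
\]
By Step 2, our profile is a Nash equilibrium. By \eqref{eq:toy}, $\E[\mathfrak a^k_t\wedge\delta]\ge c_1(k\wedge\delta)$. So if $c_1c_2\ell\kappa\sqrt\theta\ge4$, then
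\begin{equation}\label{eq:amplify}
\Phi(k)\ge4(k\wedge\delta).
\end{equation}
The number $k_{n_\star}$ is positive and does not depend on $n_\star$, so that $k_0\ge\delta$ for $n_\star$ large. Then $\E[\hat\alpha^{i,N}_t]\ge c_1\delta$ throughout phase $1$, and $\Err^{i,N}\ge(1\wedge\theta)c_1^2\delta^2$.

\medskip
\emph{Step 5: item $(ii)$ is needed.} In Step 4, take $\theta=\kappa=1$, and $\ell$ large enough for \eqref{eq:amplify}. Keep $d=1$, but let the state have one coordinate for each phase. In phase $j$, let $\sigma_t$ be $\e^{-K(t-j)}$ times the $j$-th basis vector. For $t\ge j+1$, the $j$-th coordinate of $X_t$ is $\e^{-K(t-j)}(W_{j+1}-W_j)$. Whenever $w_j$ is used, it can thus be written as an $\e^{3K}$--Lipschitz-continuous function of the current state. For small $\delta$, we obtain the same game with $\tau=0$, so that items $(i)$ and $(iii)$ hold.

\medskip
\emph{Step 6: the threshold.} In Step 4, take again $\theta=\kappa=1$ and $\ell$ large. Replace the terminal reward by $g=\pi_{2n_\star+1}(x)\,(\delta\wedge\mm_T(\xi)^+)$, where now $\mm_T(\xi)\coloneqq\int x_2\,\dd\xi$ is the mean state at time $2$. The memory is $\tau=T=2n_\star+3$. Given $k\in[0,\delta]$, set $k_{n_\star}=k$ and $k_{n-1}=\Phi(k_n)$. As above, the control built from the $\mathfrak a^{k_n}$ is a mean-field equilibrium as soon as $k=\Upsilon(k)\coloneqq\delta\wedge\E[X_2]$.

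The map $\Upsilon$ is continuous, $\Upsilon(0)=0$, and $\Upsilon(\delta)\le\delta$. For $k=4^{-n_\star}\delta$, \eqref{eq:amplify} gives $k_0\ge\delta$, so $\E[X_2]\ge c_1\delta/(2K)$ by \eqref{eq:toy}. If $K\le c_14^{n_\star}/2=c_12^{\tau-4}$, then $\Upsilon(k)\ge k$ at this point, and $\Upsilon$ has a second fixed point.
\end{proof}

\section{Stability estimates for forward--backward SDEs}\label{sec:stab}

\subsection{Weighted estimates}\label{sec:weighted}

\begin{proof}[Proof of Lemma \ref{lem:forward}]
Let $\sX^\star_t\coloneqq\sup_{[s,t]}|\sX|$, and
\[
R_t\coloneqq|\sX_s|+\Big(\frac1K\int_s^t|Q'|^2\dd r\Big)^{1/2}+\int_s^t|Q''|\dd r+\Big(\frac1K\int_s^t|S|^4\dd r\Big)^{1/4}.
\]
By It\^o's formula,
\[
|\sX_t|^4+4K\int_s^t|\sX|^4\dd r\le|\sX_s|^4+\int_s^t\big(4|\sX|^3|Q|+6|\sX|^2|S|^2\big)\dd r+4\int_s^t|\sX|^2\sX\cdot S\dd B.
\]
Take the supremum up to a stopping time $\nu$ and, after localisation, expectations given $\cG_s$. The martingale contributes at most the expectation of $c(\sX^\star_\nu)^2(\int_s^\nu|\sX|^2|S|^2\dd r)^{1/2}$, which we split by Young's inequality. For any $\lambda>0$,
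\[
|\sX|^3|Q'|\le\lambda K|\sX|^4+\frac{|\sX|^2|Q'|^2}{\lambda K},\qquad|\sX|^2|S|^2\le\lambda K|\sX|^4+\frac{|S|^4}{\lambda K}.
\]
For small $\lambda$, the terms in $K|\sX|^4$ are absorbed on the left. We are left with
\[
\E[(\sX^\star_\nu)^4|\cG_s]\le c\,\E\big[R_\nu^4+(\sX^\star_\nu)^2R_\nu^2+(\sX^\star_\nu)^3R_\nu\,\big|\,\cG_s\big],
\]
and so $\E[(\sX^\star_\nu)^4|\cG_s]\le c\,\E[R_\nu^4|\cG_s]$. As $R$ is continuous and non-decreasing, Lenglart's inequality \cite[Proposition IV.4.7]{RY} turns this domination into $\|\sX^\star_t\|_{\LL^p}\le c\|R_t\|_{\LL^p}$, for $p=2$ as well as $p=4$.

We apply this bound to $4^{(t-s)/L}\sX_t$, which is dissipative with constant $K/2$ because $KL\ge3$. For $t\in I_n$,
\[
\|\sX\|_t\le4^{\tau/L-n}\max\Big\{\|\sX\|_s,\sup_{r\in[s,t]}4^{(r-s)/L}|\sX_r|\Big\}.
\]
With $a_k\coloneqq K^{-1/2}[Q']_{k,2}+[Q'']_{k,1}+(L/K)^{1/4}[S]_{k,\infty}$, we deduce that
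\[
[\sX]_{n,\infty}\le c\,4^{\tau/L}\Big(4^{-n}\big\|\|\sX\|_s\big\|_{\LL^p}+\sum_{k\le n}4^{k-n}a_k\Big).
\]
Taking the maximum over $n$ gives the claim for $\cM$. After multiplication by $2^n$, the sum is the convolution of $(2^ka_k)$ with the summable sequence $(2^{-k})$. Young's convolution inequality gives the claim for $\cS$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:W}]
The Burkholder--Davis--Gundy and Doob inequalities give $[\vec\sZ]_{n,2}\le c(\|\sY_T\|_{\LL^p}+\sum_{k\ge n}[F]_{k,1})$. The right-hand side for $n=0$ also bounds $\|\sY_s\|_{\LL^p}$. Multiply by $2^n$ and use Young's convolution inequality. For $L\le1$,
\[
\|\sY_s\|_{\LL^p}+\cS_2(\vec\sZ)\le c\big(\Gamma\cS_\infty(\chi)+\Gamma\sqrt L\,\cS_2(\zeta)+\cS_1(e)\big).
\]
With this $c\ge1$, choose $M\coloneqq8c\Gamma$ and $L\coloneqq M^{-2}$. The first two terms then add up to $\frac18(M\cS_\infty(\chi)+\cS_2(\zeta))$. Next, split $Q$ so that $|Q'|\le\Gamma(\chi+\zeta)$ and $|Q''|\le e$. By Lemma \ref{lem:forward},
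\[
M\cS_\infty(\sX)\le cM\Gamma4^{\tau/L}K^{-1/4}\big(\cS_\infty(\chi)+\cS_2(\zeta)\big)+C'\Big(\big\|\|\sX\|_s\big\|_{\LL^p}+\cS_1(e)\Big).
\]
If $K\ge\e^{C_0(1+\tau)}$ with $C_0$ large, then $KL\ge3$ and the first coefficient is at most $1/8$. It remains to add the two estimates.
\end{proof}

\subsection{Mixing and uniform estimates}\label{sec:mixing}

We work in the setting of Proposition \ref{prop:U}, and write $\Pi\coloneqq\E[\,\cdot\,|\cH_T]$.

\subsubsection{Conditional mixing}

We use the following case of \cite[Theorem 1.1]{Wa}. Consider an SDE whose coefficients are deterministic and Lipschitz-continuous in the current state. Assume that the drift is dissipative, and that the volatility is square, $\ell$--Lipschitz-continuous, bounded by $\ell$, and satisfies $\sigma\sigma^\top\ge\ell^{-2}\mathrm I$. Then there are $r_0>1$ and $C$, depending only on $\ell$, such that its transition operators satisfy
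\begin{equation}\label{eq:wang}
\big(\mathsf T_{t,t+\Delta}\phi(y)\big)^{r_0}\le\mathsf T_{t,t+\Delta}(\phi^{r_0})(y')\,\e^{C|y-y'|^2/\Delta},\qquad\phi\ge0,\quad\Delta\le1.
\end{equation}

\begin{lemma}\label{lem:mix}
There is an integer $J$, depending only on $(\ell,\bar\tau)$, such that if $K\ge C/\Delta$ and $t+JL\le T$, then every $\cR_{t+JL}$-measurable $D\in\LL^p$ satisfies
\[
\big\|\E[D-\Pi D\,|\,\cH_T\vee\cF^B_t]\big\|_{\LL^p}\le\frac12\|D-\Pi D\|_{\LL^p}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: Markov property.} Let $\beta_r\coloneqq b_r(X,\xi_r,\Lambda_r(X,\xi_r,Z_r))$ and $W\coloneqq B+\int_0^\cdot\beta_r\dd r$. As $\sigma$ is invertible, the increments of $W$ after time $t$ can be read from $W^0$ and the path of $X$ after $t$. Moreover $Y_r=u^\xi(r,X)$, and $Z$ is the density of the covariation of $Y$ and $W$. Hence, after time $t$, $\beta$ has a version adapted to $\cH_T\vee\sigma(X_v:(t-\tau)^+\le v\le\cdot)$.

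From now on, we freeze the Brownian motions which generate $\HH$. Under the equivalent measure $\PP^\circ$ for which $W$ is a Brownian motion, $X-\sigma^0W^0$ is a Markov diffusion to which \eqref{eq:wang} applies. The density $\mathcal E$ which restores the drift on $[t,t+L]$ is a function of the path on $[t-\tau,t+L]$. By Bayes' formula, the segments $(X_r)_{r\in[t-\tau,t]}$ form a Markov process under the original measure. Let $\nu$ be the law of the segment at time $t$, and $\mathsf P$ the transition kernel from $t$ to $t+L$. Let $\mathsf P^\circ$ be the corresponding kernel under $\PP^\circ$.

\medskip
\emph{Step 2: a Harnack inequality.} As $\beta$ is bounded, the conditional $\PP^\circ$-moments of $\mathcal E^2$ and $\mathcal E^{-1}$ are at most $C$. So for $\phi\ge0$,
\[
(\mathsf P\phi)^2\le C\mathsf P^\circ(\phi^2),\qquad(\mathsf P^\circ\phi)^2\le C\mathsf P(\phi^2).
\]
The segment at time $t+L$ starts at $t+\Delta$. By the Markov property and Jensen's inequality, \eqref{eq:wang} therefore extends to $\mathsf P^\circ$. With $r\coloneqq4r_0$, we get for $\nu$-almost all $w$ and $w'$
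\begin{equation}\label{eq:harnack}
(\mathsf P\phi(w))^r\le\mathsf G(w,w')\,\mathsf P(\phi^r)(w'),\qquad\mathsf G(w,w')\coloneqq C\e^{C|w_t-w'_t|^2/\Delta}.
\end{equation}
Let $U$ be the difference of two independent copies of $X$ in the frozen environment, and $\lambda\coloneqq K/(8\ell^2)$. By It\^o's formula, the drift of $\e^{\lambda|U|^2}$ is at most $\lambda\e^{\lambda|U|^2}(C-K|U|^2)$, which is at most $\lambda(C-\e^{\lambda|U|^2})$ for a larger $C$. Since $U_0=0$, we deduce that $\sup_t\E[\e^{\lambda|U_t|^2}]\le C$. Therefore $\iint\mathsf G^2\dd\nu\dd\nu\le C$ when $K\ge C/\Delta$.

\medskip
\emph{Step 3: a spectral gap.} Norms are taken with respect to the laws of the segments. Divide \eqref{eq:harnack} by $\mathsf G$, integrate in $w'$, and use Jensen's inequality. This gives $(\mathsf P\phi(w))^r\le\|\phi\|_r^r\int\mathsf G(w,w')\nu(\dd w')$, so that $\|\mathsf P\|_{r\to2r}\le C$. Interpolating with $\|\mathsf P\|_{1\to1}=1$, we find $r'>2$ such that $\|\mathsf P\|_{2\to r'}\le C$.

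Let $\phi$ be centred, with $\|\phi\|_2=1$, and set $\psi\coloneqq\mathsf P\phi$ and $\varrho\coloneqq\|\psi\|_2$. The conditional variance $\omega\coloneqq\mathsf P(\phi^2)-\psi^2$ has mean $1-\varrho^2$. By the triangle inequality, and \eqref{eq:harnack} applied to $1\wedge|\phi-\psi(w')|$,
\[
1\wedge|\psi(w)-\psi(w')|\le\omega(w)^{1/2}+\big(\mathsf G(w,w')\omega(w')\big)^{1/r}.
\]
By H\"older's inequality, the right-hand side has mean at most $C(1-\varrho^2)^{1/r}$. Separating the cases where $|\psi(w)-\psi(w')|$ is smaller or larger than $R\ge1$, we obtain
\[
2\varrho^2=\iint|\psi(w)-\psi(w')|^2\nu(\dd w)\nu(\dd w')\le CR^2(1-\varrho^2)^{1/r}+CR^{2-r'}.
\]
Fix $R$ so that the last term is at most $1$. It follows that $\varrho\le\varrho_0$, for some $\varrho_0<1$ depending only on $(\ell,\bar\tau)$.

Choose $J$ with $\varrho_0^J\le1/8$. The centred $J$-step kernel has norm at most $1/8$ on $\LL^2$ and at most $2$ on $\LL^\infty$. By the Riesz--Thorin theorem, its norm on $\LL^4$ is at most $1/2$. We conclude by integrating over the frozen Brownian motions.
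\end{proof}

\subsubsection{Proof of Proposition \ref{prop:U}}

Let $y(t)\coloneqq\|\sY_t-\Pi\sY_t\|_{\LL^p}$, and $E\coloneqq\Gamma\rx+\theta_0\rz+\delta$. Since $\cG_t=\cH_t\vee\cF^B_t$ and $B$ is independent of $\cH_T$, the operator $\Pi$ commutes with $\E[\,\cdot\,|\cG_t]$. Also $(1-\Pi)F^0=0$. Hence, for $t'\ge t$,
\[
(1-\Pi)\sY_t=\E\bigg[(1-\Pi)\Big(D_{t'}+(\sY_{t'}-D_{t'})+\int_t^{t'}(F_r-F^0_r)\dd r\Big)\,\bigg|\,\cG_t\bigg].
\]
If $t'\coloneqq t+JL\le T$, then Lemma \ref{lem:mix}, $(b)$ and $(c)$ give
\[
y(t)\le\tfrac12\|(1-\Pi)D_{t'}\|_{\LL^p}+2(J+2)E\le\tfrac12y(t')+(2J+5)E.
\]
Otherwise we take $t'=T$, and $D_T=0$ gives $y(t)\le2(J+2)E$. Thus $\sup_ty(t)\le(4J+10)E$.

\medskip
Let $t'$ be the right end of $I_n$. The variable $\Pi\sY_{t'}+\int_{I_n}F^0_r\dd r$ is $\cH_{t'}$-measurable, so its martingale representation does not involve $B$. On $I_n$, the process $\sZ$ is therefore the integrand of $B$ in the representation of $(1-\Pi)\sY_{t'}+\int_{I_n}(F_r-F^0_r)\dd r$. By the Burkholder--Davis--Gundy and Doob inequalities,
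\[
\rz\le c\Big(\sup_ty(t)+E\Big)\le C_1(\Gamma\rx+\theta_0\rz+\delta),
\]
where $C_1$ depends only on $J$. We set $\theta_0\coloneqq1/(2C_1)$, so that $\rz\le2C_1(\Gamma\rx+\delta)$. Finally, as $\tau\le L\le\bar\tau+1$, Lemma \ref{lem:forward} and $(a)$ give
\[
\rx\le C\Gamma K^{-1/4}(\rx+\rz)+C\delta.
\]
For large $K$, these two inequalities imply $\rx+\rz\le C\Gamma\delta$.\qed

\end{document}
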